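# A direct proof of the localized Turán theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c(e)$ be the order of a largest clique containing the edge $e$ of an $n$-vertex graph. Bradač, and independently Malec and Tompkins, proved that $\sum_e c(e)/(c(e)-1)\le n^2/2$. Malec and Tompkins also determined the extremal graphs. We obtain both the bound and the extremal graphs from one chain of inequalities, using only linearity of expectation and $x+1/x\ge 2$.

## 1. Introduction

Throughout, $G=(V,E)$ is a simple graph with $n\ge1$ vertices. We write $N(v)$ for the set of neighbours of $v$, and $d(v)=|N(v)|$. A vertex counts as non-adjacent to itself. For an edge $e$, let $c(e)\ge2$ be the number of vertices in a largest clique containing $e$.

Our subject is the leading theorem of Malec and Tompkins [8, Theorem 1]. The inequality was proposed by Balogh and Lidický and was proved independently by Bradač [3].

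**Theorem 1.** *Every $n$-vertex graph satisfies*

$$
\sum_{e\in E}\frac{c(e)}{c(e)-1}\le\frac{n^2}{2}. \tag{1}
$$

*Equality holds if and only if $G$ is a complete multipartite graph with at least two classes, all of the same size.*

If $G$ is $K_{r+1}$-free with $r\ge2$, every summand is at least $r/(r-1)$. So (1) contains Turán's bound $|E|\le(1-1/r)n^2/2$.

### Previous proofs

The simplest proofs I know in the literature use three methods.

* **Induction** (Malec and Tompkins [8]). Remove a maximum clique and estimate three classes of edges separately. A further inductive argument settles equality by determining how the clique attaches to the smaller extremal graph.
* **The Motzkin–Straus method** (Bradač [3]). Maximize a weighted quadratic form on the simplex and take a maximizer of minimum support. Shift mass to show that the support is a clique, and finish by convexity. The note [3] does not classify the extremal graphs.
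* **Zykov symmetrization** (Kirsch and Nir [6], in a more general setting). Show by two cloning operations that a maximizing graph is complete multipartite, checking how the weights change under each. Then optimize the class sizes.

Aragão and Souza [2] generalize the theorem further.

### What is new

Section 2 gives a self-contained proof of all of Theorem 1 that works directly in the given graph. It uses no induction, chooses no maximizer, never modifies the graph, and has no cases. The earlier proofs of (1) alone are already fairly short, so the gain is largest for the full statement. Here the conditions "complete multipartite" and "classes of equal size" are exactly the equality conditions of two consecutive inequalities.

The remaining sections are not needed for this proof. Section 3 reads off a remainder term from the same computation. Section 4 gives a short deterministic alternative.

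The random clique used below comes from the standard proof of the Caro–Wei bound [4, 9], as presented in [1]. Averaging over substructures of weight at most $1$ is also how the localized LYM inequality is proved in [8]. Liu, Tang and Zhang [7] recently combined Caro–Wei orderings with an AM–GM pairing to prove a spectral Turán theorem. Jayarajan, Kannan, Pragada and Roy [5] localized that theorem at the vertices. To my knowledge, the derivation of Theorem 1 by weighting the neighbourhood inequalities (3) with the factors $n-d(v)$ is new.

## 2. Proof of Theorem 1

Put

$$
a(v)=|V\setminus N(v)|\ge1,\qquad b(e)=\frac1{c(e)-1}.
$$

Since $\frac{c(e)}{c(e)-1}=1+b(e)$ and $\sum_v a(v)=n^2-2|E|$, inequality (1) rearranges to

$$
\sum_{v\in V}a(v)\ \ge\ 2\sum_{e\in E}b(e). \tag{2}
$$

**The bound.** Fix $v$ and order $N(v)$ uniformly at random. Let $K$ consist of those $u\in N(v)$ that come first in $N(v)\setminus N(u)$, a set which contains $u$. Of two non-adjacent vertices of $N(v)$, the later one is not in $K$. Hence $K\cup\{v\}$ is a clique, and so $b(uv)\le1/|K|$ for each $u\in K$. Thus $\sum_{u\in K}b(uv)\le1$, and taking expectations gives

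$$
\sum_{u\in N(v)}\frac{b(uv)}{|N(v)\setminus N(u)|}\le1. \tag{3}
$$

Multiply (3) by $a(v)$ and sum over $v$. Using $|N(v)\setminus N(u)|\le a(u)$ and then $x+1/x\ge2$, we get

$$
\begin{aligned}
\sum_{v\in V}a(v)
&\ge\sum_{uv\in E}b(uv)\left(\frac{a(v)}{|N(v)\setminus N(u)|}+\frac{a(u)}{|N(u)\setminus N(v)|}\right)\\
&\ge\sum_{uv\in E}b(uv)\left(\frac{a(v)}{a(u)}+\frac{a(u)}{a(v)}\right)\\
&\ge2\sum_{uv\in E}b(uv).
\end{aligned} \tag{4}
$$

This is (2).

**Equality.** Suppose equality holds throughout (4). Equality in the second line says that $V\setminus N(u)\subseteq N(v)$ for every edge $uv$. In other words, no vertex is non-adjacent to both ends of an edge. So non-adjacency is an equivalence relation, $G$ is complete multipartite, and $a(v)$ is the size of the class of $v$. Equality in the third line says that $a(u)=a(v)$ for every edge $uv$, so the classes have equal size. There are at least two classes, since (1) is strict for an edgeless graph.

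Conversely, a complete multipartite graph with $r\ge2$ equal classes has $\frac{r-1}{r}\cdot\frac{n^2}{2}$ edges, each with $c(e)=r$. It therefore attains equality. $\square$

## 3. A remainder term

Keeping what was discarded in the last two lines of (4) gives a quantitative form of the theorem. For an edge $e=uv$, put

$$
p_e=|N(u)\setminus N(v)|,\qquad q_e=|N(v)\setminus N(u)|,\qquad t_e=|V\setminus(N(u)\cup N(v))|.
$$

We have $p_e,q_e\ge1$, and the expressions below are symmetric in $p_e$ and $q_e$.

**Corollary 2.** *Every $n$-vertex graph satisfies*

$$
\frac{n^2}{2}-\sum_{e\in E}\frac{c(e)}{c(e)-1}
\ \ge\ \sum_{e\in E}\frac{(p_e-q_e)^2+t_e(p_e+q_e)}{2(c(e)-1)\,p_eq_e}
\ \ge\ \frac{2}{n^2}\sum_{uv\in E}\frac{(d(u)-d(v))^2+n\,t_{uv}}{c(uv)-1}.
$$

*The first inequality is an equality if $G$ has no isolated vertices and is either triangle-free or complete multipartite.*

*Proof.* The left-hand side equals $\frac12\sum_v a(v)-\sum_e b(e)$. Fix $e=uv$ and drop the subscripts. Then $a(v)=p+t$ and $a(u)=q+t$, so the bracket in the first line of (4) equals

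$$
\frac{p+t}{q}+\frac{q+t}{p}=2+\frac{(p-q)^2+t(p+q)}{pq}.
$$

This proves the first inequality. The second follows from $p-q=d(u)-d(v)$ and

$$
4pq\le(p+q)^2\le n(p+q)\le n^2.
$$

For the last assertion it suffices to show that (3) is an equality at every non-isolated vertex $v$. In a triangle-free graph, each of its $d(v)$ terms equals $1/d(v)$. In a complete $r$-partite graph, each of the $r-1$ classes not containing $v$ contributes $1/(r-1)$. $\square$

The remainder thus measures the two obstructions to equality along an edge: ends of different degrees, and vertices adjacent to neither end.

## 4. A deterministic alternative

The equality argument of Section 2 also suggests a shortening of the proof in [8]. We keep its estimate for the edges from a vertex to a clique, but use *inclusion-maximal* cliques in place of maximum ones. The first clique can then be chosen through any prescribed edge, which removes the inductive analysis of equality.

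*Second proof of Theorem 1.* Give each edge $e$ the weight $c(e)/(c(e)-1)$. For $A,B\subseteq V$, let $w(A,B)$ be the total weight of the adjacent ordered pairs in $A\times B$. We must show that $w(V,V)\le n^2$.

If a vertex $v$ has $s$ neighbours in a clique $C$, then

$$
w(\{v\},C)\le s+1. \tag{5}
$$

This is trivial for $s=0$. Otherwise the $s$ edges lie in a clique of order $s+1$, so each has weight at most $(s+1)/s$.

Partition $V$ greedily into cliques $C_1,\dots,C_k$, each inclusion-maximal among the vertices not yet used. If $i\le j$, every $v\in C_j$ has at most $|C_i|-1$ neighbours in $C_i$, so (5) gives

$$
w(\{v\},C_i)\le|C_i|. \tag{6}
$$

By the symmetry of $w$, it follows that $w(C_i,C_j)\le|C_i||C_j|$ for all $i,j$. Summing gives $w(V,V)\le n^2$.

If equality holds, then every instance of (6) is tight, for every such partition. By (5), each vertex then has exactly $|C_1|-1$ neighbours in $C_1$. Since $C_1$ may be chosen to contain any given edge, no vertex is non-adjacent to both ends of an edge. So $G$ is complete $r$-partite for some $r\ge2$.

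For $v\in C_i$, equality in (6) now reads $(|C_i|-1)\frac{r}{r-1}=|C_i|$, which gives $|C_i|=r$. Thus each $C_i$ meets each class exactly once, and all classes have $k$ vertices. The converse was checked in Section 2. $\square$
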